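# A transfer at infinity: a short proof of Edmundo's theorem on solvable o-minimal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Edmundo's structure theorem for solvable groups definable in an arbitrary o-minimal structure. One splitting lemma, proved by an explicit formula, replaces the definable extension theory of the original proof. We also construct the necessary quotients and sections directly.

## 1. Introduction

Fix an o-minimal structure $\mathcal N=(N,<,\dots)$, densely ordered without endpoints. It need not expand a group. Unless stated otherwise, **all sets, families, groups, subgroups, maps and isomorphisms are definable** in $\mathcal N$ with parameters. "Connected" and "compact" mean definably connected and definably compact. A *line* is a one-dimensional connected torsion-free group. A *power* of a group is a finite, possibly empty, direct product of copies of it.

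**Theorem** (Edmundo [E1, Theorem 5.8]). *Let $U$ be a solvable group. Then $U$ has a largest connected compact normal subgroup $K$, and a normal subgroup*
$$V=K\times W_1\times\dots\times W_s\times V_1'\times V_1\times\dots\times V_k'\times V_k$$
*such that $U/V$ is a compact solvable definable group. There are semi-bounded o-minimal expansions $\mathcal J_j$ of ordered groups $J_j$, and o-minimal expansions $\mathcal I_i$ of real closed fields $I_i$, all definable in $\mathcal N$, such that the following hold up to definable isomorphism.*

1. *No two of $J_1,\dots,J_s,I_1,\dots,I_k$ are in definable bijection.*
2. *$W_j$ is a power of $(J_j,+)$.*
3. *$V_i'$ is a power of the linearly bounded $\mathcal I_i$-definable line $L_i$. (Put $L_i=0$ if there is no such line.)*
4. *$V_i$ is an $\mathcal I_i$-definable group. Its centre has $\mathcal I_i$-definable subgroups $1=Z_i^0<\dots<Z_i^{m_i}=Z_i$ such that each $Z_i^l/Z_i^{l-1}$ is $(I_i,+)$ and $Z(V_i)/Z_i$ is a power of $L_i$.*
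5. *$V_i/Z(V_i)$ embeds $\mathcal I_i$-definably in some $GL(n_i,I_i)$.*

### Previous work

Edmundo first constructs quotients and sections, using the Peterzil–Starchenko trichotomy theorem. He then develops a definable version of Eilenberg–Mac Lane extension theory, for abelian and non-abelian kernels. He proves three vanishing lemmas for extensions of a line, in each of which the action must also be shown to be trivial. The theorem follows from these lemmas and their non-abelian analogues by induction on dimension.

Conversano [C1, Theorem 4.3], [C2, Theorem 3.1] gave a direct proof of one part: $U$ is compact modulo its largest normal torsion-free subgroup. The proof in [C2] takes as inputs definable quotients and a splitting result for extensions with compact kernel. It does not decompose the torsion-free subgroup. Product decompositions over several fields are known for centreless connected groups [PPS], and for $G/Z(G)$ with $G$ connected [F], but they do not describe the centre. The papers [CP] and [COS] quote [E1].

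I know of no proof of the full theorem other than Edmundo's, although I have not checked the recent book manuscript [CO] in detail.

### What is new

The new contribution is the proof, which simplifies Edmundo's in two ways.

**One formula gives every splitting.** Let $\pi:E\to H$ be a homomorphism onto a line, with kernel $A$ and section $\sigma$. In all the cases we need,
$$\rho(g)=\lim_{t\to+\infty}\sigma(\pi g+t)^{-1}\,g\,\sigma(t)$$
is a homomorphism $E\to A$, and $E=A\times\ker\rho$. The kernel $A$ may be non-abelian or disconnected, and nothing is assumed about the action on it. No cohomology groups, extension theory, rigidity theorem for compact groups or Euler characteristic are needed. The theorem follows from three applications of this lemma.

**Quotients are elementary.** A pigeonhole argument and the intermediate value theorem replace the appeal to trichotomy.

Several ideas are borrowed. Taking limits of cocycles, perturbing the endpoints of an interval by small group elements, and passing to a maximal normal subgroup built from lines all occur in [E1]. For the last, see also [C1, CP]. As I recall, the pigeonhole argument on long products is used in [EPR]. The map $\rho$ imitates the classical transfer, and the proof that it is bijective on $A$ imitates the Banach–Steinhaus theorem.

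## 2. Quoted results

We use monotonicity, cell decomposition and dimension theory [vdD, Chapters 3–4], together with the facts below. They all predate [E1] and are inputs to Edmundo's proof as well. No result of [E1] is used.

**(F1)** [P], [PPS]. Every group $G$ has a Hausdorff group topology given by a finite definable atlas. Homomorphisms are continuous. Subgroups are closed, carry the subspace topology, and satisfy the descending chain condition. The group $G$ is connected if and only if it has no proper subgroup of finite index, and then its proper subgroups have smaller dimension.

By cell decomposition in charts, a subset of $G$ has interior if and only if it has dimension $\dim G$. Likewise, every map between groups is continuous at some point.

**(F2)** [P], [R]. A line $L$ is abelian and has no subgroups except $0$ and $L$. It has a definable group order, unique up to reversal, which induces its topology. It is a finite union of points and of intervals in monotone bijection with intervals of $N$.

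We fix an order on each line. The *induced structure* on $L$ has all definable subsets of all $L^n$ as relations. By (F2) it is o-minimal, and the monotonicity theorem applies to maps between lines.

**(F3)** [PS, Theorem 1.2]. A group that is not compact contains a line.

Call a line $L$ *additive* if some multiplication makes $(L,<,+,\cdot)$ a real closed field. Call it *linearly bounded* if for every map $f:L\to L$ there is an endomorphism $\lambda$ such that $f(t)-\lambda(t)$ has a limit in $L$ as $t\to+\infty$.

**(F4)** [MS]. Every line is additive or linearly bounded, and not both. If $L$ is linearly bounded and $f$ ranges over a family of maps $L\to L$, then finitely many $\lambda$ suffice. Two linearly bounded lines with the same underlying ordered set are isomorphic.

**(F5)** [OPP]. Let $\mathcal I$ be an o-minimal expansion of a real closed field $I$. Every $\mathcal I$-definable real closed field is $\mathcal I$-definably isomorphic to $I$. If $G$ is a connected $\mathcal I$-definable group, then $G/Z(G)$ embeds $\mathcal I$-definably in some $GL(n,I)$.

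**(F6)** [E2]. The induced structure on a line $L$ is semi-bounded if and only if no definable real closed field has underlying ordered set $(L,<)$.

Fact (F6) serves only to translate the word "semi-bounded", and may be read as its definition.

## 3. Quotients and sections

**Proposition 1.** *For any subgroup $B$ of a group $G$, there is a map $\tau:G\to G$ such that $\tau(g)\in gB$ and $\tau(g)$ depends only on $gB$.*

*Proof.* We may assume that $G\subseteq N^m$ is infinite. Say that a set $O$ *has choice* if, for every family of nonempty subsets of $O$, we can definably pick a point of each member, depending only on that member as a set. Finite products of sets with choice have choice: pick the coordinates in turn.

*Step 1: some neighbourhood $O$ of $1$ has choice.* Let $\gamma:I\to G$ be an injection from an open interval, and consider
$$(x_0,\dots,x_m)\longmapsto\gamma(x_0)\cdots\gamma(x_m)\in N^m.$$
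By monotonicity and cell decomposition, there is an open box on which each of the $m$ coordinate functions is continuous and, in each variable, is constant throughout, strictly increasing throughout, or strictly decreasing throughout. The product is injective in each of its $m+1$ variables. So some coordinate function is strictly monotone in two of them. Fixing the other variables gives a continuous $F:I'\times I''\to N$, strictly monotone in both variables, with $I',I''\subseteq I$ open intervals.

Fix $(p,q)\in I'\times I''$, and put $u=F(\cdot,q)$ and $v=F(p,\cdot)$. For $x,y$ in a small closed interval $J$ around $F(p,q)$, the function
$$x*y=F(u^{-1}x,\,v^{-1}y)$$
is continuous and strictly increasing in each variable. If $x<y$, then $x*x<x*y<y*y$, so there is a unique $z\in(x,y)$ with $z*z=x*y$. Hence $J$ has choice: take the leftmost component of a subset, and pick either its only point or the point $z$ determined by its endpoints. So the subinterval $u^{-1}(J)$ of $I$ has choice.

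Apply this to each side of an open box in a chart of $G$. We obtain a subset of $G$ that has interior and has choice. A translate of it is the required $O$.

*Step 2: for each $f:G\to N\cup\{\pm\infty\}$ there is a finite set $S_f$ such that $f(Og)$ is a neighbourhood of $f(g)$ whenever $f(g)\notin S_f$.* Let $X$ be the set of $g$ such that $f(g)$ lies in $N$ but not in the interior of $f(Og)$. Working in charts, write $X$ as a finite union of cells on which $f$ is continuous.

Suppose $f$ is non-constant on one of these cells, and identify that cell with an open cell by a coordinate projection. Then $f$ is not locally constant on it, so $f$ is strictly monotone on some open segment parallel to an axis. For $g$ on this segment, $f(Og)$ is a neighbourhood of $f(g)$, contrary to $g\in X$. Thus $S_f=f(X)\cup\{\pm\infty\}$ is finite.

*Step 3: picking one coordinate.* Let $(Y_g)_{g\in G}$ be a family of nonempty subsets of $N$, with $Y_g$ depending only on $gB$. Let $a(g)\le b(g)$ be the endpoints of the leftmost component of $Y_g$. Pick a point of $Y_g$ by the first applicable rule.

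- If $a(g)=b(g)$, take this point.
- If $\{z\in O:a(g)<a(zg)<b(g)\}$ is nonempty, pick $z$ from it by Step 1 and take $a(zg)$.
- If $\{z\in O:a(g)<b(zg)<b(g)\}$ is nonempty, pick $z$ from it by Step 1 and take $b(zg)$.
- Otherwise $a(g)\in S_a$ and $b(g)\in S_b$ by Step 2. Only finitely many intervals $(a(g),b(g))$ arise in this way, and we fix a point in each in advance.

The point picked depends only on $gB$.

Now pick the $m$ coordinates of $\tau(g)$ in turn. At each stage, let $Y_g$ be the set of next coordinates of those points of $gB$ that have the coordinates already picked. ∎

It follows that quotients by normal subgroups are definable groups. Also, every surjective homomorphism has a *section*, that is, a definable right inverse, which need not be a homomorphism.

## 4. Towers and limits

Let $\mathcal C$ be a class of lines closed under isomorphism. A *$\mathcal C$-tower* is a group $T$ with a series
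$$1=T_0\trianglelefteq T_1\trianglelefteq\dots\trianglelefteq T_n=T$$
whose factors lie in $\mathcal C$. When $\mathcal C$ is the class of all lines, we say *tower*.

Extensions of $\mathcal C$-towers by $\mathcal C$-towers are $\mathcal C$-towers. So are their subgroups and quotients: intersect or project the series, and use that a line has no proper nontrivial subgroup. In particular, a line that is a subquotient of a $\mathcal C$-tower lies in $\mathcal C$. Towers are connected, and every nontrivial tower contains a line. Hence a group that is a tower for two disjoint classes is trivial.

In any group $G$, the product of two normal $\mathcal C$-towers is another. By connectedness, one of maximal dimension contains all the others. Call it $R_{\mathcal C}(G)$.

If $B\trianglelefteq G$, then $R_{\mathcal C}(B)$ is invariant under conjugation by $G$, so $R_{\mathcal C}(B)\le R_{\mathcal C}(G)$. Thus $R_{\mathcal C}(G)$ contains every subnormal $\mathcal C$-tower. Closure under extensions gives $R_{\mathcal C}(G/R_{\mathcal C}(G))=1$. Therefore
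$$G/R_{\mathcal C}(G)\ \text{ has no subnormal line belonging to }\mathcal C.\tag{1}$$

Now let $X$ be a line, or an open interval of $N$ with either orientation. A map from $X$ to a group $A$ *converges* if it has a limit in $A$ at the upper end of $X$. Call $A$ *$X$-complete* if every map $X\to A$ converges. By monotonicity and (F2), $A$ is compact if and only if it is $X$-complete for every $X$. A line is not compact, since its identity map does not converge.

**Lemma 2.** *The class of $X$-complete groups is closed under subgroups, quotients and extensions. Hence so is the class of compact groups.*

*Proof.* Subgroups are closed, and maps into a quotient lift through a section. For extensions, suppose that $B\trianglelefteq A$ and $A/B$ are $X$-complete. Let $\sigma$ be a section of $\pi:A\to A/B$, and let $f:X\to A$. After translating $f$, we may assume that $\sigma$ is continuous at $\lim\pi f$. Then $\sigma\pi f$ converges. So does $f\cdot(\sigma\pi f)^{-1}$, which takes values in $B$. Hence $f$ converges. ∎

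**Lemma 3.** *For lines $H$ and $L$, the following are equivalent:*

(i) *there is an increasing bijection $H\to L$;*

(ii) *there is a bijection $H\to L$;*

(iii) *$L$ is not $H$-complete.*

We write $H\sim L$ when these conditions hold.

*Proof.* Clearly (i) implies (ii) and (iii).

A map $f:H\to L$ that does not converge is continuous, strictly monotone and unbounded on some ray $[r,+\infty)$. Then $t\mapsto|f(r+t)-f(r)|$ is an increasing bijection $H^{\ge0}\to L^{\ge0}$. Extending it to an odd function shows that (iii) implies (i).

Finally, suppose that $f:H\to L$ is a bijection with inverse $g$, and that (i) fails. By the previous paragraph, all maps $H\to L$ and $L\to H$ converge. So $\varphi=|f-\lim f|$ maps a ray of $H$ decreasingly onto an interval $(0,\varepsilon)$ of $L$. Similarly, $\psi=|g-\lim g|$ maps a ray of $L$ decreasingly onto an interval $(0,\delta)$ of $H$.

Choose a point $u$ at which $g$ is continuous, and put $\theta(x)=|g(u+x)-g(u)|$. Since $g$ is injective, $\theta(x)\to0^+$ as $x\to0^+$. Then $\psi^{-1}\theta\varphi$ is defined on a ray of $H$ and tends to $+\infty$ in $L$, a contradiction. ∎

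## 5. The splitting lemma

**Lemma 4.** *Let $\pi:E\to H$ be a homomorphism onto a line, with kernel $A$. Suppose that either*

(a) *$A$ is $H$-complete, or*

(b) *$A$ is a direct product of linearly bounded lines.*

*Then $E=A\times H'$ for some subgroup $H'\cong H$.*

*Proof.* Fix a section $\sigma$ of $\pi$. For $g\in E$ and $t\in H$, put
$$c(g,t)=\sigma(\pi g+t)^{-1}\,g\,\sigma(t)\in A.$$
Cancelling $\sigma(t)$ gives
$$c(g,t)\,c(h,t)^{-1}=c(gh^{-1},\,\pi h+t).\tag{2}$$
For $a\in A$, put $\alpha_t(a)=c(a,t)=\sigma(t)^{-1}a\,\sigma(t)$. Then $\alpha_t$ is an automorphism of $A$. Let $\beta_t$ be its inverse. All limits below are taken as $t\to+\infty$.

*Step 1: $c(g,t)$ and $\beta_t(a)$ converge for all $g\in E$ and $a\in A$.* In case (a) this is immediate.

In case (b), any family of maps $H\to A$ falls into finitely many classes such that two maps in the same class have convergent difference. It suffices to check this in each factor $L$ of $A$. If $L\not\sim H$, all maps $H\to L$ converge by Lemma 3. If $L\sim H$, reparametrise by an increasing bijection and apply (F4).

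By (2), the set $S=\{g:c(g,\cdot)\text{ converges}\}$ is a subgroup of $E$, and $gh^{-1}\in S$ whenever $c(g,\cdot)$ and $c(h,\cdot)$ are in the same class. So $S$ has finite index. The group $E$ is a tower, hence connected, so $S=E$.

In the same way, the identity $\beta_t(a)\beta_t(b)^{-1}=\beta_t(ab^{-1})$ shows that $\{a:\beta_t(a)\text{ converges}\}$ is a subgroup of finite index in the connected group $A$. It is therefore all of $A$.

In both cases we may now define
$$\rho(g)=\lim c(g,t),\qquad \alpha(a)=\lim\alpha_t(a),\qquad\beta(a)=\lim\beta_t(a).$$
These maps are definable. By (2), $\rho:E\to A$ is a homomorphism. Also $\alpha=\rho|_A$, and $\beta$ is an endomorphism of $A$.

*Step 2: if $b_t\to1$ in $A$, then $\alpha_t(b_t)\to1$ and $\beta_t(b_t)\to1$.* Let $\Omega$ be an open neighbourhood of $1$ in $A$, and put
$$D=\{(a,r)\in A\times H:\ \alpha_t(a)\in\Omega\text{ for all }t>r\}.$$
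For each $a$ in the nonempty open set $\alpha^{-1}(\Omega)$, the fibre of $D$ over $a$ contains a ray. Hence $\dim D=\dim A+1$. Since $\dim H=1$, some fibre $D_r\subseteq A$ has dimension $\dim A$, and so has interior.

Thus $D_rD_r^{-1}$ is a neighbourhood of $1$, and every $\alpha_t$ with $t>r$ maps it into $\Omega\Omega^{-1}$. As $\Omega$ was arbitrary, $\alpha_t(b_t)\to1$. The proof for $\beta_t$ is identical.

*Step 3: $\alpha$ is bijective.* For $a\in A$, Step 2 gives
$$a=\alpha_t\big(\beta_t(a)\beta(a)^{-1}\big)\cdot\alpha_t\big(\beta(a)\big)\longrightarrow\alpha(\beta(a)).$$
So $\alpha\beta=\mathrm{id}$, and symmetrically $\beta\alpha=\mathrm{id}$.

Hence $H'=\ker\rho$ is a normal subgroup with $A\cap H'=1$ and $AH'=E$. ∎

## 6. Proof of the theorem

Each of the three steps applies Lemma 4 and (1), with a different class of lines.

### Step 1: the compact part

Let $T$ be the largest normal tower in $U$. We show that $Q=U/T$ is compact.

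First, $Q$ has a series of normal subgroups with abelian factors. Indeed, if $Q\ne1$, let $D$ be the last nontrivial term of its abstract derived series. The centraliser $C_Q(D)$ is definable by the descending chain condition. Its centre is an abelian normal subgroup of $Q$ containing $D$. Factor this out and use induction on the derived length.

Suppose $Q$ is not compact. Then the series has consecutive terms $A\le B$ with $A$ compact and $B$ not compact. By (F3), $B$ contains a line $H$. Since $H$ is not compact, it is not contained in $A$, and so $H\cap A=1$. The group $AH$ is normal in $B$ because $B/A$ is abelian. By Lemma 4(a), $AH=A\times H'$ with $H'$ a line. This line is subnormal in $Q$, contradicting (1).

By Lemma 2, the product of two connected compact normal subgroups of $U$ is another. So one of maximal dimension, $K$, contains all the others. The group $K\cap T$ is a compact tower, so it contains no line and is trivial. Put $V=K\times T$. Then $U/V$ is a quotient of $Q$, so it is compact and solvable. It remains to decompose $T$.

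### Step 2: separating inequivalent lines

For each $\sim$-class $\kappa$ of lines, put $T_\kappa=R_\kappa(T)$, and let $\bar\kappa$ be the class of all lines outside $\kappa$.

We claim that $T/T_\kappa$ is a $\bar\kappa$-tower. Take a series $(Q_l)$ of this group whose factors are lines, and suppose that $H=Q_{l+1}/Q_l$ is the first factor in $\kappa$. By Lemmas 2 and 3, $Q_l$ is $H$-complete. Lemma 4(a) gives $Q_{l+1}=Q_l\times H'$ with $H'\in\kappa$, contradicting (1). This proves the claim.

A finite product of groups $T_\mu$ with $\mu\ne\kappa$ is a $\bar\kappa$-tower, so it meets $T_\kappa$ trivially. Hence the normal subgroups $T_\kappa$ generate their direct product $P$. By dimension, only finitely many of them are nontrivial. By the claim, $T/P$ is a $\bar\kappa$-tower for every $\kappa$, so it contains no line and is trivial. Thus
$$T=\prod_\kappa T_\kappa.$$

### Step 3: a single class

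Fix $\kappa$ with $G=T_\kappa\ne1$. By Lemma 3 and (F4), all linearly bounded lines in $\kappa$ are isomorphic. Let $L$ be one of them, or put $L=0$ if there is none. Let $M=R_{\mathcal A}(G)$, where $\mathcal A$ is the class of additive lines. We claim that
$$G/M\cong L^n\quad\text{for some }n.\tag{3}$$

Take a series $(Q_l)$ of $G/M$ with factors in $\kappa$, and suppose inductively that $Q_l\cong L^l$. By Lemma 4(b), $Q_{l+1}=Q_l\times H'$ with $H'\in\kappa$. By (1), $H'$ is not additive, so $H'\cong L$. This proves (3).

We also need the usual complete reducibility statement:
$$\text{every subgroup }S\le L^n\text{ has a complement and is isomorphic to a power of }L.\tag{4}$$
To see this, take a maximal sum $C$ of coordinate lines with $S\cap C=0$. Then $S+C$ meets every coordinate line nontrivially, and hence contains it. So $L^n=S\times C$, and $S\cong L^n/C$ is a power of $L$.

**Case 1: $\kappa$ contains no additive line.** Then $M=1$ and $G\cong L^n$. A real closed field on $(L,<)$ would give an additive line in $\kappa$. So the induced structure on $L$ is semi-bounded, by (F6). Take this structure as $\mathcal J_j$, and put $W_j=G$. This gives assertion 2.

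**Case 2: $\kappa$ contains an additive line $I_i$.** The induced structure $\mathcal I_i$ on $I_i$ is an o-minimal expansion of a real closed field. Using sections, every $\kappa$-tower is in bijection with a power of $I_i$. We may therefore regard all $\kappa$-towers, their subgroups and the maps between them as $\mathcal I_i$-definable. By (F5), every additive line in $\kappa$ is isomorphic to $(I_i,+)$.

Conversely, every $\mathcal I_i$-definable line lies in $\kappa$. Indeed, by (F2) applied in $\mathcal I_i$, one of its rays is monotonically parametrised by an open interval of the field $I_i$, hence by $I_i$ itself, and Lemma 3 applies. So $L$ is the group $L_i$ of the theorem.

Let $V_i'=R_{\mathcal L}(G)$, where $\mathcal L$ is the class of linearly bounded lines. The classes $\mathcal L$ and $\mathcal A$ are disjoint, so $V_i'\cap M=1$ and $V_i'$ embeds in $G/M$. By (3) and (4), $V_i'$ is a power of $L$, which is assertion 3. Moreover, its image has a complement in $G/M$. Let $V_i$ be the preimage in $G$ of that complement. Both $V_i'$ and $V_i$ are normal, and
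$$G=V_i'\times V_i.$$

Put $Z_i=Z(V_i)\cap M$. This is a tower whose factors are additive lines in $\kappa$, so each factor is isomorphic to $(I_i,+)$. The group $Z(V_i)/Z_i$ embeds in $G/M$, so it is a power of $L$ by (3) and (4). This gives assertion 4. The group $V_i$ is a tower, hence connected, so (F5) gives assertion 5.

Finally, we chose exactly one $J_j$ or $I_i$ from each class $\kappa$ with $T_\kappa\neq1$. Lines in different classes are not in definable bijection, which is assertion 1. ∎
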